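\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\minimatrix}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
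\newtheorem*{Definition}{Definition}
\newtheorem{Example}{Example}

\allowdisplaybreaks
\begin{document}
\title[Complex symmetry of $n$-normal and perturbed normal operators]{Complex Symmetry of $n$-normal Operators and of Perturbed Normal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia and Wogen showed that binormal operators and certain rank-one perturbations of normal operators are complex symmetric. We replace both results by necessary and sufficient conditions. An $n$-normal operator with $n\le 7$ is complex symmetric exactly when it is unitarily equivalent to its transpose, and for all other operators the only further obstruction is the parity of a multiplicity. The complex symmetric rank-one perturbations of an arbitrary normal operator form three explicit families, one of which was previously known. We also characterize the complex symmetric perturbations of rank $k$ when every algebraic curve of bidegree at most $(k,k)$ has a finite-dimensional spectral subspace. This bidegree cannot be lowered.
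\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces below are complex and separable, and all operators are bounded. We write $x\otimes y$ for the operator $h\mapsto\inner{h,y}x$, and $\W^*(T)$ for the von Neumann algebra generated by $T$.

\begin{Definition}
A \emph{conjugation} is an antiunitary operator $C$ with $C^2=I$. The \emph{transpose} of $X\in B(\h)$ relative to $C$ is $X^t=CX^*C$. We call $X$ \emph{$C$-symmetric} if $X^t=X$, in which case $C$ is a \emph{conjugation for} $X$, and \emph{skew} if $X^t=-X$. An operator that has a conjugation is \emph{complex symmetric}.
\end{Definition}

In an orthonormal basis fixed by $C$, the map $X\mapsto X^t$ is ordinary transposition. Note that $(x\otimes y)^t=Cy\otimes Cx$. Every normal operator is complex symmetric; see \cite{GP} for this and other basic facts.

Garcia and Wogen \cite[Thm.~1]{GW} proved that binormal operators are complex symmetric, and that $n$-normal operators with $n\geq3$ need not be. Garcia and Tener \cite{GT} later compared complex symmetry with unitary equivalence to the transpose for finite matrices. Related decomposition theorems for operators appear in \cite{GJZ,GZ}.

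Garcia and Wogen also proposed identifying the complex symmetric operators of the form $N+u\otimes v$ with $N$ normal. They showed that it suffices for $u$ to be a multiple of $Uv$, with $U$ a unitary in $\W^*(N)$ \cite[Thm.~3]{GW}. Amara and Oudghiri \cite{AO} allowed any unitary $U$ commuting with $N$. Amara \cite[Sect.~2]{Amara} proved that this weaker condition holds precisely when $N$ and $u\otimes v$ have a \emph{common} conjugation. These results do not treat conjugations for $N+u\otimes v$ that are not conjugations for $N$, and such conjugations are our main concern.

Our results are as follows.\medskip
\begin{enumerate}\addtolength{\itemsep}{0.5\baselineskip}
\item We characterize the complex symmetric $n$-normal operators for every $n$ (Theorem \ref{TheoremUET}). The theorem on binormal operators is the case $n=2$ of Corollary \ref{CorollaryMultiplicity}.

\item We determine all complex symmetric rank-one perturbations of all normal operators (Theorem \ref{TheoremRankOne}). Besides the known family there are exactly two others (Examples \ref{ExampleReflection} and \ref{ExampleLine}).

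\item For a perturbation of rank $k$, we show that away from one algebraic curve each conjugation agrees, up to finite rank, with a conjugation for $N$ (Theorem \ref{TheoremFinite}). This yields a converse to the Garcia--Wogen construction in every rank (Corollary \ref{CorollaryFinite}), under a hypothesis whose degree is sharp (Example \ref{ExampleSharp}).
\end{enumerate}

\section{$n$-normal Operators}

\begin{Definition}
An operator is \emph{$n$-normal} (\emph{binormal} if $n=2$) if it can be represented as an $n\times n$ matrix of commuting normal operators. We say that $T$ is \emph{UET} if it is unitarily equivalent to its transpose, that is, if $KTK^{-1}=T^*$ for some antiunitary $K$. An operator $Q$ on a nonzero space is \emph{quaternionic} if it is UET by means of a $K$ that satisfies $K^2=-I$ and preserves every reducing subspace of $Q$. A \emph{central summand} of $T$ is its restriction to the range of a central projection of $\W^*(T)$.
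\end{Definition}

The following theorem carries the Garcia--Tener theorem over to operators. The proof uses Wigner's normal form for antiunitaries \cite{Wigner}, together with two facts from \cite{GT}. An irreducible matrix that is UET by means of a $K$ with $K^2=-I$ has size at least $8$. For each $n\geq8$, some $n\times n$ matrix is UET but not complex symmetric.

\begin{Theorem}\label{TheoremUET}
An operator $T\in B(\h)$ is complex symmetric if and only if it is UET and none of its central summands is unitarily equivalent to the direct sum $Q^{(m)}$ of an odd number $m$ of copies of a quaternionic operator $Q$. If $T$ is $n$-normal with $n\le7$, then $T$ is complex symmetric if and only if it is UET. The last assertion is false for each $n\ge8$.
\end{Theorem}

\begin{proof}
We begin with three observations. In the first two, $K$ is any antiunitary with $KTK^{-1}=T^*$.

(a) If $P$ is a central projection and $T|_{P\h}$ is UET, then $K$ commutes with $P$. Indeed, $KPK^{-1}$ is central, and the restrictions of $T$ to $P\h$ and $KP\h$ are unitarily equivalent. The two central projections are thus equivalent in $\W^*(T)'$, and so they are equal.

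(b) If $\M$ reduces $T$ and $\M\perp K\M$, then the restriction of $T$ to $\M\oplus K\M$ is complex symmetric: use $K$ on $\M$ and $K^{-1}$ on $K\M$. In particular, $A\oplus A$ is complex symmetric whenever $A$ is UET.

(c) Let $Q$ be quaternionic, with antiunitary $K$. Then $K$ commutes with every selfadjoint element of $\mathcal Z=\W^*(Q)'$. If $h_1,h_2$ are two such elements, then $i(h_1h_2-h_2h_1)$ both commutes and anticommutes with $K$. Hence $\mathcal Z$ is abelian, and $KzK^{-1}=z^*$ for $z\in\mathcal Z$.

\medskip
\noindent\textsc{Necessity}: Suppose that $T$ is $C$-symmetric and has a central summand $Q^{(m)}$ with $Q$ quaternionic and $m<\infty$. By (a), $C$ restricts to this summand. There $C=VK^{(m)}$ for a unitary $V\in M_m(\mathcal Z)$. By (c), the equation $C^2=I$ reads $V\overline V=-I$, where the bar takes the adjoint of each entry. Taking determinants over $\mathcal Z$ gives $(\det V)(\det V)^*=(-1)^mI$, so $m$ is even.

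\medskip
\noindent\textsc{Sufficiency}: Let $KTK^{-1}=T^*$. The unitary $K^2$ commutes with $T$. Put $f(e^{i\theta})=e^{-i\theta/2}$ for $|\theta|<\pi$ and $f(-1)=1$. Since $f(\bar\zeta)=\overline{f(\zeta)}$, the operator $f(K^2)$ commutes with $K$. After replacing $K$ by $Kf(K^2)$, we have $\h=\h_+\oplus\h_-$, where $\h_\pm$ reduces $T$, is $K$-invariant, and satisfies $K^2|_{\h_\pm}=\pm I$.

Choose a maximal reducing subspace $\M\subseteq\h_-$ with $\M\perp K\M$, and let $\h_0=\h_-\ominus(\M\oplus K\M)$. By (b), $T|_{\h_0^\perp}$ is complex symmetric, so we may assume that $\h_0\neq0$. Put $Q=T|_{\h_0}$. If $h\in\W^*(Q)'$ is selfadjoint, then $K$ anticommutes with $h-KhK^{-1}$ and hence interchanges its positive and negative spectral subspaces. Maximality of $\M$ forces $h=KhK^{-1}$. Thus $Q$ is quaternionic.

By (c), the projection $q$ onto $\h_0$ is an abelian projection of $\W^*(T)'$. Let $P$ be its central support. The structure theory of type I algebras \cite[Sect.~6.5]{KR} gives central projections $P_m$, $1\le m\le\infty$, with sum $P$, such that $P_m$ is a sum of $m$ orthogonal projections equivalent to $qP_m$. Thus $T|_{P_m\h}\cong Q_m^{(m)}$, where $Q_m=Q|_{P_m\h_0}$ is quaternionic unless $P_m=0$. By hypothesis $P_m=0$ for odd $m$. Therefore $T|_{P\h}\cong A\oplus A$ with $A$ UET, and this is complex symmetric by (b).

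Since $K$ commutes with $q$, it commutes with $P$. So $T|_{(I-P)\h}$ is UET. It is also a central summand of the complex symmetric operator $T|_{\h_0^\perp}$, and hence it is complex symmetric by (a).

\medskip
\noindent\textsc{The bound on} $n$: Let $Q$ be a quaternionic summand of an $n$-normal operator. Then $\W^*(Q)$ satisfies the standard polynomial identity of degree $2n$, so it is a direct sum of algebras of type $\mathrm I_d$ with $d\le n$. Its commutant is abelian. Passing to a summand, we may therefore assume that $Q$ is multiplication by a matrix function $Q(x)$ on $L^2(\mu;\C^d)$ and generates $M_d(L^\infty(\mu))$. In particular, $Q(x)$ is irreducible almost everywhere.

Because $K$ commutes with real scalar functions, it acts pointwise by antiunitaries $K(x)$. These satisfy $K(x)^2=-I$ and $K(x)Q(x)K(x)^{-1}=Q(x)^*$ almost everywhere. Hence $n\ge d\ge8$. Finally, every $n\times n$ matrix is $n$-normal, so the matrices of \cite{GT} give the last assertion.
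\end{proof}

The UET condition can be read off from multiplicity theory. Let $\mathcal X_n$ be the Borel space of unitary equivalence classes of irreducible matrices of size at most $n$. By \cite[Thm.~8.6.6]{Dixmier}, each $n$-normal operator has the form
\[
T\cong\int_{\mathcal X_n}^{\oplus}A^{(m(A))}\,d\mu(A),\qquad 1\le m(A)\le\infty,
\]
and the class of $\mu$ together with $m$ (modulo null sets) is a complete unitary invariant. The invariants of $T^t$ are the images of those of $T$ under $A\mapsto A^t$. This gives:

\begin{Corollary}\label{CorollaryMultiplicity}
For $n\le7$, an $n$-normal operator is complex symmetric if and only if transposition preserves the class of $\mu$ and $m(A^t)=m(A)$ almost everywhere.
\end{Corollary}

A $2\times2$ matrix is determined up to unitary equivalence by $\tr A$, $\tr A^2$ and $\tr A^*A$. So transposition fixes every point of $\mathcal X_2$, and we recover \cite[Thm.~1]{GW}.

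\section{Rank-One Perturbations of Normal Operators}

From now on $N$ is a normal operator with spectral measure $E$. To state the theorem we need some functions attached to vectors $u,v\in E(\Gamma)\h$, where $\Gamma$ is either $\R$ or the unit circle $\T$. For $z\notin\Gamma$, with resolvents taken on $E(\Gamma)\h$, put
\[
\Delta(z)=1+\inner{(N-z)^{-1}u,v},\qquad \Delta^{\#}(z)=\overline{\Delta(z^*)},
\]
where $z^*$ is the reflection of $z$ in $\Gamma$ and $\Delta(\infty)=1$. For $x=u,v$ put
\[
F_x(z)=\begin{cases}\inner{(N-z)^{-1}x,x}&\text{if }\Gamma=\R,\\[2pt]
\frac i2\inner{(N+z)(N-z)^{-1}x,x}&\text{if }\Gamma=\T.\end{cases}
\]

\begin{Theorem}\label{TheoremRankOne}
Let $N\in B(\h)$ be normal and let $u,v\in\h$ be nonzero. Then $T=N+u\otimes v$ is complex symmetric if and only if at least one of the following holds.\smallskip
\begin{enumerate}\addtolength{\itemsep}{0.5\baselineskip}
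\item[(i)] $\norm{E(\Omega)u}/\norm u=\norm{E(\Omega)v}/\norm v$ for every Borel set $\Omega$.

\item[(ii)] There are a unit vector $e$ and scalars $\alpha,\beta,\gamma,\delta$ such that, with $m=\inner{Ne,e}$,
\[
u=\alpha e+\beta(N-m)e,\qquad v=\gamma e+\delta(N-m)^*e,\qquad |1+\alpha\bar\delta|=|1+\beta\bar\gamma|.
\]

\item[(iii)] We have $u,v\in E(\Gamma)\h$ for some line or circle $\Gamma$. Moreover, once $\Gamma$ has been moved to $\R$ or $\T$ by a substitution $(N,u)\mapsto(\lambda N+\lambda',\lambda u)$, there are $p,q\in\R$ such that
\begin{equation}\label{eq-Circle}
\Delta\Delta^{\#}-(F_u+p)(F_v+q)\quad\text{is constant on }\C\setminus\Gamma.
\end{equation}
\end{enumerate}
\end{Theorem}

Condition (i) is the one in \cite{AO,Amara}. The idea of the proof is to compare $N$ with $N^t$, a second normal operator that differs from $N$ by finite rank. We record the comparison for arbitrary rank.

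\begin{Definition}
A \emph{curve of order $k$} is a set $\{z\in\C:g(z,\bar z)=0\}$, where $g\in\C[z,w]$ is nonzero and has degree at most $k$ in each variable.
\end{Definition}

By taking real and imaginary parts of $g(z,\bar z)$, one sees that a curve of order one is contained in a line or a circle. The use of a determinantal curve below is in the spirit of the theory of commuting nonselfadjoint operators \cite{LKMV}.

\begin{Lemma}\label{LemmaPencil}
Let $C$ be a conjugation such that $D=N^t-N$ has rank at most $2k$. Put $G=N^*D-ND^*$ and $\RR=\ran D+\ran D^*$. Then $D$, $D^*$ and $G$ are skew, take values in $\RR$, and vanish on $\RR^\perp$. The space $\RR$ has an orthonormal basis $e_1,\dots,e_s$ fixed by $C$. The matrix $\Pi(z,w)$ of $wD-zD^*-G$ in this basis is skew-symmetric and satisfies
\begin{equation}\label{eq-Relations}
\sum_{a=1}^s\Pi_{ab}(N,N^*)e_a=0,\qquad b=1,\dots,s.
\end{equation}
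Each principal minor of $\Pi$ is the square of a polynomial of degree at most $k$ in each variable.
\end{Lemma}

\begin{proof}
Clearly $D$ and $D^*$ are skew. A skew operator $X$ satisfies $\ran X^*=C\ran X$, so $C\RR=\RR$. Writing $N'=N^t$ and using the normality of $N$ and $N'$, we obtain
\[
G=N^*N'-NN'^*=DN'^*-D^*N'.
\]
The first expression shows that $G$ is skew, and the second that $\ran G\subseteq\RR$. Hence also $\ran G^*\subseteq\RR$. Equation \eqref{eq-Relations} says that $(N^*D-ND^*-G)e_b=0$. Every minor of $\Pi$ has degree at most $\rank D\le2k$ in each variable, and a principal minor is either zero or the square of a Pfaffian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremRankOne}]
Suppose that (i) holds, and rescale so that $T=N+c\,u\otimes v$ with $\norm u=\norm v$. For bounded Borel functions $\varphi,\psi$, the map
\[
\varphi(N)u+\psi(N)v\longmapsto\varphi(N)^*v+\psi(N)^*u
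\]
is isometric, as one sees by expanding both norms. It extends to a conjugation on the reducing subspace generated by $u$ and $v$. Adding any conjugation for $N$ on the complement, we obtain a conjugation $J$ for $N$ with $Ju=v$. Then $T$ is $J$-symmetric.

Suppose that (ii) holds. By the preceding paragraph there is a conjugation $J$ for $N$ with $Je=e$. The vectors $a=(N-m)e$ and $b=(N-m)^*e=Ja$ are orthogonal to $e$. With $P=I-e\otimes e$,
\[
T=(m+\alpha\bar\gamma)\,e\otimes e+(1+\beta\bar\gamma)\,a\otimes e+(1+\alpha\bar\delta)\,e\otimes b+(PNP+\beta\bar\delta\,a\otimes b).
\]
Choose $|\zeta|=1$ with $(1+\beta\bar\gamma)\zeta=1+\alpha\bar\delta$. Let $C$ be the conjugation with $Ce=\zeta e$ that agrees with $J$ on $e^\perp$. The first and last terms are $C$-symmetric. Since $(a\otimes e)^t=\zeta\,e\otimes b$, the two middle terms are transposes of each other. Hence $T$ is $C$-symmetric.

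The sufficiency of (iii) is part of Proposition \ref{PropositionCircle} in the next section.

Conversely, let $T$ be $C$-symmetric. Then
\begin{equation}\label{eq-D}
D=N^t-N=u\otimes v-Cv\otimes Cu.
\end{equation}
If $u$ and $Cv$ are linearly dependent, then $D=0$. In this event $C$ commutes with $E$ and (i) follows. Otherwise $D$ has rank two, with $\ran D=\spn\{u,Cv\}$ and $\ran D^*=\spn\{v,Cu\}$. We apply Lemma \ref{LemmaPencil} with $k=1$ and distinguish two cases according to $s=\dim\RR\in\{2,3,4\}$.

\medskip
\noindent\textsc{Case} (a): Suppose that $s$ is even. If $s=2$, then $D$ is invertible on $\RR$. If $s=4$, then $\ran D\cap\ran D^*=0$, and so $D-D^*$ is invertible on $\RR$. In both cases the homogeneous part of degree $s$ of $\det\Pi$ is nonzero. Thus $\det\Pi=g^2$, where $g$ defines a curve $\Gamma$ of order one. Multiplying \eqref{eq-Relations} by the adjugate of $\Pi$ gives $g(N,N^*)^2\RR=0$, so $u,v\in E(\Gamma)\h$. Since $\Gamma$ lies in a line or circle, Proposition \ref{PropositionCircle} shows that (i) or (iii) holds.

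\medskip
\noindent\textsc{Case} (b): Suppose that $s=3$. The one-dimensional space $\ran D\cap C\ran D$ contains a unit vector $e$ with $Ce=e$. Since $D$ is skew of rank two,
\[
D=y\otimes e-e\otimes Cy
\]
for some $y\perp e$. The vectors $e,y,Cy$ form a basis of $\RR$. Define $m,a,b,P$ as above, so that $a=PNe$ and $b=PN^*e$. Then
\[
PGP=-b\otimes Cy-a\otimes y.
\]
This operator is skew and $y,Cy$ are independent. Consequently $a=\sigma y$ and $b=-\sigma Cy$ for some scalar $\sigma$. Applying $P$ to the equation $y=De=CN^*e-Ne$ gives $y=Cb-a$, that is,
\[
\sigma+\bar\sigma=-1.
\]
In particular $\sigma\ne0$. Hence $\ran D=\spn\{e,a\}$ and $\ran D^*=\spn\{e,b\}$, and we may write $u=\alpha e+\beta a$ and $v=\gamma e+\delta b$. Substitute $u=\alpha e+\beta\sigma y$ and $Cv=\bar\gamma e-\bar\delta\bar\sigma y$ in \eqref{eq-D}. The coefficient of $y\otimes e$ gives
\[
\beta\bar\gamma\sigma+\alpha\bar\delta\bar\sigma=1=-\sigma-\bar\sigma.
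\]
Thus $(1+\beta\bar\gamma)\sigma=-(1+\alpha\bar\delta)\bar\sigma$, and (ii) follows.
\end{proof}

\begin{Example}\label{ExampleReflection}
Let $N$ be normal, let $e$ be a unit vector, and let $|1+\alpha|=1$. Then
\[
(I+\alpha\,e\otimes e)N=N+\alpha e\otimes N^*e
\]
satisfies (ii) with $\beta=0$ and $\delta=1$. For instance, let $N$ be multiplication by $z$ on $L^2$ of normalized area measure on the unit disk, with $e=1$ and $\alpha=-2$. Then $u=-2$ and $v=\bar z$, and both (i) and (iii) fail.
\end{Example}

\section{Lines and Circles}

It remains to treat selfadjoint and unitary $N$. One could test such operators by means of characteristic functions, as Chevrot, Fricain and Timotin \cite{CFT} do for contractions. We obtain the scalar condition \eqref{eq-Circle} from a perturbation determinant instead.

\begin{Lemma}\label{LemmaDeterminant}
Let $N,N'$ be both selfadjoint ($\Gamma=\R$) or both unitary ($\Gamma=\T$), with $\rank(N'-N)=2$. Then $N'=N^t$ relative to some conjugation if and only if
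\[
d(z):=\det\big((N'-z)(N-z)^{-1}\big)=1\qquad\text{for all }z\notin\Gamma.
\]
\end{Lemma}

\begin{proof}
Note that $d(z)\to1$ as $z\to\infty$. In the selfadjoint case, the determinant for the Cayley transforms at the point $(z-i)/(z+i)$ equals $d(z)/d(-i)$. It therefore suffices to treat the unitary case. Put $V=N'N^*$ and $\mathcal K=\ran(V-I)$, so that $\dim\mathcal K=2$ and $d(0)=\det V|_{\mathcal K}$.

Suppose that $N'=N^t$. Transposition preserves determinants, so $d=d^{-1}$. Hence $d=1$ outside $\T$, and $d$ is constant inside. The operator $V=(CN^*)^2$ is the square of an antiunitary, which must preserve $\mathcal K$. Thus $V|_{\mathcal K}$ has a matrix $B\overline B$ with $B$ unitary, and $d(0)=|\det B|^2=1$.

Conversely, suppose that $d=1$. The operators $N$ and $N'$ have the same reducing subspaces containing $\mathcal K$, and they agree on the complement of the smallest one. So we may assume that the smallest one is $\h$. Choose an orthonormal basis $f_1,f_2$ of $\mathcal K$ in which $V$ has the matrix $V_0=\operatorname{diag}(\omega,\bar\omega)$, where $\omega\ne1$. Put $Y=V_0-I$.

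Let $M(z)$ and $M'(z)$ be the matrices of the compressions of $N(N-z)^{-1}$ and $N'(N'-z)^{-1}$ to $\mathcal K$. The resolvent identity gives
\[
d=\det(I+YM),\qquad M'=V_0M(I+YM)^{-1}.
\]
Since $d=1$, we have $(I+YM)^{-1}=I+\adj(YM)$, where $\adj$ denotes the adjugate. Also $\adj Y=-V_0^{-1}Y$. Therefore
\[
M'=-V_0Y^{-1}\adj(YM)=(\adj Y)^{-1}(\adj M)(\adj Y)=\minimatrix{M_{22}}{\omega M_{12}}{\bar\omega M_{21}}{M_{11}}.
\]
A measure on $\T$ is determined by its Cauchy transform on $\C\setminus\T$. So the spectral measure $E'$ of $N'$ satisfies
\[
\inner{E'f_1,f_1}=\inner{Ef_2,f_2},\quad\inner{E'f_2,f_2}=\inner{Ef_1,f_1},\quad\inner{E'f_2,f_1}=\omega\inner{Ef_2,f_1}.
\]
It follows that
\[
A:\varphi(N')f_1+\psi(N')f_2\longmapsto\omega\varphi(N)^*f_2+\psi(N)^*f_1
\]
extends to an antiunitary with $AN'A^{-1}=N^*$. From $Af_1=\omega f_2$ and $Af_2=f_1$ we see that $AV=VA$, and that $A^2=V^{-1}$ on $\mathcal K$. In particular $ANA^{-1}=V^*N^*$.

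Put $C=N^*A$. Then $CN'C^{-1}=N^*$ and $CNC^{-1}=N'^*$, so $C^2$ commutes with $N$. Moreover $C^2=N^*(AN^*A^{-1})A^2=VA^2$ is the identity on $\mathcal K$, and hence on $\h$. Thus $C$ is a conjugation and $N'=CN^*C$.
\end{proof}

\begin{Proposition}\label{PropositionCircle}
Let $\Gamma$ be $\R$ or $\T$, and let $u,v\in E(\Gamma)\h$ be nonzero. Then $T=N+u\otimes v$ is complex symmetric if and only if Theorem \ref{TheoremRankOne}(i) holds or \eqref{eq-Circle} holds for some $p,q\in\R$.
\end{Proposition}

\begin{proof}
The smallest reducing subspace of $T$ containing $\ran(T^*T-TT^*)$ is invariant under every conjugation for $T$, and $T$ is normal on its complement. So complex symmetry depends only on the restriction of $T$ to this subspace, which lies in $E(\Gamma)\h$. We may thus assume that $N$ is selfadjoint or unitary. Let $L=I$ in the first case and $L=N$ in the second.

We already know that (i) is sufficient, so assume that it fails. Then $u$ and $Lv$ are independent. Define $X:\C^2\to\h$ by $X\varepsilon_1=u$ and $X\varepsilon_2=Lv$, so that $T-N=X\varepsilon_1\varepsilon_2^*X^*L$. Put
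\[
S=X^*X>0,\qquad M(z)=X^*L(N-z)^{-1}X.
\]
For an invertible $2\times2$ matrix $Z$, let $N_Z=N+XZ^{-1}X^*L$. Three facts are immediate.
\begin{enumerate}
\item[(a)] For $\Gamma=\R$, $N_Z$ is selfadjoint if and only if $Z=Z^*$. For $\Gamma=\T$, $N_Z$ is unitary if and only if $Z+Z^*+S=0$.
\item[(b)] $T-N_Z$ has rank one if and only if $\det(\varepsilon_1\varepsilon_2^*-Z^{-1})=0$, that is, $Z_{21}=1$.
\item[(c)] $\det\big((N_Z-z)(N-z)^{-1}\big)=\det(Z+M(z))/\det Z$.
\end{enumerate}
Call a matrix $Z$, invertible or not, \emph{admissible} if it satisfies the linear conditions in (a) and (b). For $\Gamma=\R$ the admissible matrices are given, with $p,q\in\R$, by
\[
Z=\minimatrix p11q,\qquad Z+M=\minimatrix{F_u+p}{\Delta^{\#}}{\Delta}{F_v+q}.
\]
For $\Gamma=\T$ we have $\Delta^{\#}(z)=1-z\inner{N(N-z)^{-1}v,u}$, and they are given by
\[
Z=\minimatrix{-\frac12\norm u^2-ip}{-1-\inner{Nv,u}}{1}{-\frac12\norm v^2-iq},\qquad
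Z+M=\minimatrix{-i(F_u+p)}{-\Delta^{\#}}{\Delta}{-i(F_v+q)}.
\]
Thus \eqref{eq-Circle} says that $\det(Z+M)$ is constant for an admissible $Z$. Letting $z\to\infty$ shows that the constant is $\det Z$.

Such a $Z$ is necessarily invertible. For $\Gamma=\T$ this holds because $Z+Z^*<0$. For $\Gamma=\R$, the expansion $M(z)=-S/z+O(z^{-2})$ gives $\tr(S\adj Z)=0$, so the nonzero Hermitian matrix $Z$ is indefinite. By (c) and Lemma \ref{LemmaDeterminant}, condition \eqref{eq-Circle} is therefore equivalent to the following:
\begin{equation}\label{eq-NZ}
N_Z=N^t\quad\text{for some invertible admissible $Z$ and some conjugation $C$.}
\end{equation}

Suppose that $T$ is $C$-symmetric. Since (i) fails, $D=N^t-N$ has rank two, with $u\in\ran D$ and $v\in\ran D^*$. The operator $DL^*$ is normal, being selfadjoint or equal to $N^tN^*-I$. So its range contains both $u$ and $Lv$, and $DL^*=XZ^{-1}X^*$ for an invertible $Z$. Thus $N^t=N_Z$. As $T-N^t=(u\otimes v)^t$ has rank one, $Z$ is admissible.

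Conversely, assume \eqref{eq-NZ}, and let $y_1,y_2$ be a basis for the range of $D=N^t-N$. We have $u\in\ran D$ and $v\in\ran D^*=C\ran D$. Hence
\[
u\otimes v=\sum_{i,j}r_{ij}\,y_i\otimes Cy_j,\qquad D=c\,(y_1\otimes Cy_2-y_2\otimes Cy_1),\quad c\neq0.
\]
Both $u\otimes v$ and $u\otimes v-D$ have rank one. Subtracting the determinants of their coefficient matrices gives $c^2=c(r_{12}-r_{21})$. Therefore $D=u\otimes v-(u\otimes v)^t$, which says that $T^t=T$.
\end{proof}

The third family is not contained in the other two.

\begin{Example}\label{ExampleLine}
Let $A$ be multiplication by $x$ on $L^2[0,1]$, and let $f_1=1$ and $f_2=\exp(x)$. Put
\[
N=A+i(f_1\otimes f_2-f_2\otimes f_1),\qquad u=i(f_1+f_2),\qquad v=f_1-f_2.
\]
Then $N$ is selfadjoint, and $T=N+u\otimes v=A+i(f_1\otimes f_1-f_2\otimes f_2)$ is symmetric with respect to complex conjugation.

We have $\inner{Nu,u}=\inner{Au,u}$ and $\inner{Nv,v}=\inner{Av,v}$. Since $|v/u|=\tanh(x/2)$ is strictly increasing, $\inner{Nu,u}/\norm u^2<\inner{Nv,v}/\norm v^2$. So (i) fails.

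Next, $N^nu-x^nu$ and $N^nv-x^nv$ lie in $\spn\{x^lu,x^lv:l<n\}$, and $v/u$ is not a rational function. Hence, for polynomials $\varphi$ and $\psi$,
\begin{equation}\label{eq-Independent}
\varphi(N)u+\psi(N)v=0\quad\Longrightarrow\quad\varphi=\psi=0.
\end{equation}
Condition (ii) would give $(\gamma+\delta(N-m))u=(\alpha+\beta(N-m))v$, so it fails as well.
\end{Example}

\section{Perturbations of Finite Rank}

In families (i) and (ii), the conjugation constructed for $T$ differs from a conjugation for $N$ by rank at most one. The next theorem extends this to every rank, with curves of order $k$ in place of lines and circles.

\begin{Theorem}\label{TheoremFinite}
Let $N$ be normal, let $T$ be $C$-symmetric, and suppose that $\rank(T-N)\le k$, where $k\geq1$. Then there are a curve $\Gamma$ of order $k$ and a conjugation $J$ for $N$ such that $(C-J)E(\C\setminus\Gamma)$ has finite rank. If $E$ vanishes on all curves of order $k$, then $J$ can be chosen with $\rank(C-J)\le k^2$.
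\end{Theorem}

\begin{proof}
The operator $D=N^t-N=(T-N)-(T-N)^t$ has rank at most $2k$. If $D=0$, take $J=C$. Otherwise we use the notation of Lemma \ref{LemmaPencil}.

Let $\A=\C[z,w]$, and regard $\h$ as an $\A$-module on which $z=N$ and $w=N^*$. Write $\boxtimes$ for the algebraic tensor product over $\C$. On a product of two modules, $z_1,w_1$ act on the first factor and $z_2,w_2$ on the second. We identify $\h\boxtimes\h$ with the finite-rank operators by $x\boxtimes y=x\otimes Cy$. Then $(X\boxtimes Y)F=XFY^t$, and $D,D^*,G\in\RR\boxtimes\RR$.

Call a linear map $i$ from $\RR$ into an $\A$-module \emph{compatible} if $\sum_a\Pi_{ab}\,i(e_a)=0$ for all $b$. By \eqref{eq-Relations}, the inclusion $\RR\subseteq\h$ is compatible.

\medskip
\noindent\textsc{Step} 1: \emph{A free module.} Let $r$ be the rank of $\Pi$ over $\C(z,w)$. Being skew-symmetric, $\Pi$ has a nonsingular principal $r\times r$ submatrix. After reordering the basis, write
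\[
\Pi=\minimatrix{\Pi_1}{\Pi_2}{\Pi_3}{\Pi_4},\qquad h=\det\Pi_1=g^2\ne0,
\]
where $\Pi_1$ is $r\times r$. Let $\Gamma$ be the curve of order $k$ defined by $g$, and put $Q=E(\C\setminus\Gamma)$. On $\h$ we have $Qh=h$, and $h$ is injective on $Q\h$.

The polynomial matrix $B=(-\Pi_3\adj\Pi_1,\ hI)$ satisfies $B\Pi=0$, since the Schur complement of $\Pi_1$ vanishes. Let $\F=\A^{s-r}$, which may be zero. Sending $e_a$ to the $a$th column of $B$ defines a compatible map $j:\RR\to\F$. Let $\iota:\F\to\h$ be the module map taking the standard basis to $e_{r+1},\dots,e_s$. Multiplying the first $r$ relations \eqref{eq-Relations} by $\adj\Pi_1$ shows that $\iota j=h$ on $\RR$.

\medskip
\noindent\textsc{Step} 2: \emph{Division.} We claim that for each compatible $i:\RR\to\M$ there is a unique $F_i\in\F\boxtimes\M$ with
\begin{equation}\label{eq-Division}
(z_1-z_2)F_i=(j\boxtimes i)D,\qquad(w_1-w_2)F_i=(j\boxtimes i)D^*.
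\end{equation}
Denote the right-hand sides by $D_1$ and $D_2$. Compatibility of $j$ and $i$, together with the skew-symmetry of $\Pi$, gives
\[
w_1D_1-z_1D_2=(j\boxtimes i)G=w_2D_1-z_2D_2.
\]
Elements of $\F\boxtimes\M$ are polynomials in $z_1,w_1$ with coefficients in $\M^{s-r}$. Long division gives $D_1=(z_1-z_2)F_i+\rho$, where $\rho$ does not involve $z_1$. Then
\[
(w_1-w_2)\rho=(z_1-z_2)\big(D_2-(w_1-w_2)F_i\big).
\]
Multiplication by $z_1-z_2$ raises the $z_1$-degree of any nonzero element, so $D_2=(w_1-w_2)F_i$. Considering the $w_1$-degree then gives $\rho=0$. Uniqueness holds because $z_1-z_2$ is injective on $\F\boxtimes\M$.

\medskip
\noindent\textsc{Step} 3: \emph{An intertwining operator.} Take $i$ to be the inclusion into $\h$, and put $F_0=(Q\iota\boxtimes I)F_i\in Q\h\boxtimes\h$. Then
\[
(z_1-z_2)F_0=(h\boxtimes I)D,\qquad(w_1-w_2)F_0=(h\boxtimes I)D^*.
\]
Let $\pi:Q\h\to Q\h/h\h$ be the algebraic quotient map. Write $(\pi\boxtimes I)F_0=\sum_lx_l\boxtimes y_l$ with the $x_l$ independent. This tensor is annihilated by $z_1-z_2$ and $w_1-w_2$, so the finite-dimensional space $\spn\{y_l\}$ reduces $N$. Let $P$ be the projection onto its orthogonal complement.

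Now $(\pi\boxtimes P)F_0=0$, whence $(I\boxtimes P)F_0=(h\boxtimes I)F$ for some $F\in Q\h\boxtimes\h$. Cancelling $h$, we obtain
\[
NF-FN^t=QDP^t,\qquad N^*F-F(N^*)^t=QD^*P^t.
\]
Therefore $V=QP^t+F$ satisfies $NV=VN^t$ and $N^*V=V(N^*)^t$. The conjugate-linear operator $X=VC$ thus commutes with $\Re N$ and $\Im N$, and hence with $E$. In particular $X=QX=QXQ$.

\medskip
\noindent\textsc{Step} 4: \emph{The conjugation.} Write $\equiv$ for equality modulo finite rank, and define $X^\dagger$ by $\inner{X^\dagger x,y}=\inner{Xy,x}$. We have $X\equiv QC$ and $X\equiv QCQ$. Taking adjoints gives $X^\dagger\equiv CQ\equiv QCQ$.

Thus $Y=\frac12(X+X^\dagger)$ commutes with $\Re N$ and $\Im N$, and satisfies
\[
Y=Y^\dagger=QYQ,\qquad Y\equiv QC\equiv CQ,\qquad Y^2\equiv Q.
\]
The subspace $\ker(Y^2-I)$ reduces $N$ and has finite codimension in $Q\h$. On it, $Y$ is a conjugation for $N$. Extend this to $J$ by any conjugation for $N$ on the complement. Then $JQ\equiv Y\equiv CQ$, which proves the first assertion.

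\medskip
\noindent\textsc{Step} 5: \emph{The rank bound.} Suppose that $E$ vanishes on all curves of order $k$. Points are such curves, so $N$ has no nonzero finite-dimensional reducing subspace. Hence $Q=P=I$, and the finite-rank operators $X-X^\dagger$ and $Y^2-I$ vanish. Thus $J=X=C+FC$.

Let $F_j\in\F\boxtimes\F$ be the solution of \eqref{eq-Division} with $j$ in place of $i$. By uniqueness, $(I\boxtimes\iota)F_j=(I\boxtimes h)F_i$. So $(\iota\boxtimes\iota)F_j=(h\boxtimes h)F$, and $\rank F\le\rank F_j$. Uniqueness and the skewness of $D$ also show that $F_j$ is a symmetric tensor. Write $F_j=\sum_l\xi_l\boxtimes\xi_l$, where the $\xi_l$ form a basis of a subspace $\mathcal S\subseteq\F$.

Decompose $\mathcal S+z\mathcal S=\mathcal S\oplus\mathcal S'$. The $\mathcal S'\boxtimes\mathcal S'$ block of $(z_1-z_2)F_j$ is zero, and both off-diagonal blocks have rank $\dim\mathcal S'$. Therefore $2\dim\mathcal S'\le\rank D\le2k$. The same argument applies to $w$, and so
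\[
\dim(\mathcal S+z\mathcal S)\le\dim\mathcal S+k,\qquad\dim(\mathcal S+w\mathcal S)\le\dim\mathcal S+k.
\]
Fix a monomial order on $\F$, and let $\Sigma$ be the set of leading monomials of elements of $\mathcal S$. Then $|\Sigma|=\dim\mathcal S$, while $|z\Sigma\setminus\Sigma|\le k$ and $|w\Sigma\setminus\Sigma|\le k$. Say that two monomials are in the same row if they differ by a power of $z$, and in the same column if they differ by a power of $w$. Each row meeting $\Sigma$ contributes an element of $z\Sigma\setminus\Sigma$, and similarly for columns. So $\Sigma$ meets at most $k$ rows and $k$ columns, and $\rank F_j=|\Sigma|\le k^2$.
\end{proof}

\begin{Corollary}\label{CorollaryFinite}
Let $N$ be normal, with $\dim E(\Gamma)\h<\infty$ for every curve $\Gamma$ of order $k$, and let $\rank(T-N)\le k$. Then $T$ is complex symmetric if and only if
\begin{equation}\label{eq-Sum}
WTW^*=N+\sum_{l=1}^m x_l\otimes Jx_l
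\end{equation}
for some conjugation $J$ for $N$, some vectors $x_1,\dots,x_m$, and some unitary $W$ with $\rank(W-I)<\infty$. If $E$ vanishes on these curves, one can take $\rank(W-I)\le k^2$.
\end{Corollary}

\begin{proof}
The right-hand side of \eqref{eq-Sum} is $J$-symmetric. Conversely, if $T$ is $C$-symmetric, then Theorem \ref{TheoremFinite} provides $J$ with $C-J$ of finite rank. The unitary $JC$ is $C$-symmetric, and $\rank(JC-I)=\rank(C-J)$. Let $W$ be a square root of $JC$ that is a polynomial in $JC$ and is the identity on $\ker(JC-I)$. Then $W$ is a $C$-symmetric unitary, so $WCW^*=W^2C=J$. Hence $WTW^*-N$ is $J$-symmetric and has finite rank. Diagonalizing the corresponding symmetric tensor gives \eqref{eq-Sum}.
\end{proof}

If $N$ is multiplication by $z$ on $L^2(\mu)$, then $|Jx_l|=|x_l|$ almost everywhere. Each term in \eqref{eq-Sum} then has the form $Uv\otimes v$ with $U$ unitary in $\W^*(N)$, which is the perturbation of \cite[Thm.~3]{GW}.

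The order of the curves in Corollary \ref{CorollaryFinite} cannot be reduced.

\begin{Example}\label{ExampleSharp}
Take $N$ and $T$ from Example \ref{ExampleLine}. We claim that no conjugation $C$ for $T$ differs by finite rank from a conjugation $J$ for $N$. This rules out \eqref{eq-Sum}, since $W^*JW$ would be such a $C$.

Suppose otherwise. Then $F=JC-I$ has finite rank and $NF-FN^t=D$. Since (i) fails, the selfadjoint skew operator $D$ has range $\spn\{u,v\}$. In tensor notation,
\[
(z_1-z_2)F=c\,(u\boxtimes v-v\boxtimes u),\qquad c\ne0.
\]
By \eqref{eq-Independent}, $u$ and $v$ remain independent in $\C(z)\otimes_{\C[z]}\h$. So there are $\C[z]$-linear maps $\ell_1,\ell_2:\h\to\C(z)$ with $\ell_1(u)=\ell_2(v)=1$ and $\ell_1(v)=\ell_2(u)=0$. The map $x\boxtimes y\mapsto\ell_1(x)\ell_2(y)$ sends the left-hand side to $0$ and the right-hand side to $c$, a contradiction. This settles $k=1$.

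For $k\ge2$, let $\chi(z)=z+i\epsilon z^k$, with $\epsilon>0$ so small that $\chi$ is univalent on an open disk containing the spectra of $N$ and $T$. By the holomorphic functional calculus, $\chi(T)$ has the same conjugations as $T$, and $\chi(N)$ the same as $N$. Thus $\chi(T)$ is complex symmetric, but \eqref{eq-Sum} fails for the pair $\chi(T),\chi(N)$. The range of $\chi(T)-\chi(N)$ lies in $\spn\{u,Tu,\dots,T^{k-1}u\}$, so its rank is at most $k$.

Finally, a polynomial $g$ for which $g(z,\bar z)$ has infinitely many zeros on $\chi(\R)$ is divisible by
\[
\frac{z-w}{2i}-\epsilon\Big(\frac{z+w}2\Big)^k.
\]
Hence every curve of order $k-1$ meets $\chi(\R)$ in a finite set. The eigenspaces of $N$ have dimension at most two, because $\rank(N-A)=2$. So all such curves have finite-dimensional spectral subspaces for $\chi(N)$.
\end{Example}

One case remains open. If $k\ge2$ and some curve of order $k$ has an infinite-dimensional spectral subspace, then Theorem \ref{TheoremFinite} gives only a necessary condition. We have not found an explicit analogue of \eqref{eq-Circle} for such curves.

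\end{document}
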